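# Elliptic Integrable Systems and Sigma Models: Optimal Criteria and Converse Theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khemar showed that the maximal determined elliptic integrable system of a naturally reductive $k'$-symmetric space is a sigma model with a Wess–Zumino term. He related this to a general statement on stringy harmonic maps into manifolds with parallel skew torsion. We find the exact range of this interpretation and prove its converse. Stringy harmonicity is variational if and only if a certain complex 3-form $C$ is a Lie bracket. This is not automatic, and the general statement fails in dimension 6. On every naturally reductive space, the same condition gives a zero curvature representation. The maximal determined systems correspond exactly to nilpotent brackets, and we classify the nilpotent case without assuming homogeneity. Finally, if $G$ is compact simple and $K$ has maximal rank, these systems are the only invariant equations of harmonic map type on $G/K$ with a $\mathfrak g^{\mathbb C}$-valued Lax pair linear in the currents, whatever the metric and the 3-form.

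## Introduction

Let $\tau$ be an automorphism of order $k'$ of a real Lie algebra $\mathfrak g$, with eigenspaces $\mathfrak g_j\subset\mathfrak g^{\mathbb C}$. Terng's $m$-th elliptic system [Te] asks that $\sum_{j=0}^m(\mu^{-j}u_j+\mu^j\bar u_j)$ be flat for all $\mu\in\mathbb C^*$. Here $u_j$ is a $\mathfrak g_{-j}$-valued $(1,0)$-form on a Riemann surface. The case $m=k'-1$ is called *maximal determined*. Every other system is a subsystem of one of this kind [Kh, §2].

The central result of [Kh] is that, on a naturally reductive $k'$-symmetric space, the maximal determined system is the equation
$$D_xf_x+D_yf_y=H(f_x,f_y)\tag{$E_H$}$$
for a closed 3-form $H$. Here $D$ is the Levi-Civita connection and $z=x+iy$ is a conformal coordinate. Thus it is a sigma model with a Wess–Zumino term. The corresponding action is due to Young [Yo].

We call $(T,H)$ a *parallel pair* on a Riemannian manifold $(N,h)$ if $T$ and $H$ are 3-forms which are parallel for $\nabla=D+\frac12T$. Our results are expressed through
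$$C=\tfrac12(T-iH),$$
viewed as a skew bracket on $TN^{\mathbb C}$.

### 0.1 The variational criterion

Let $F$ be a $\nabla$-parallel skew endomorphism with $F^3+F=0$, and suppose $\nabla T=0$. Put $\mathcal H=\operatorname{im}F$ and $\mathcal V=\ker F$, and let $F\circ T$ denote the action of $F$ on $T$ as a derivation. The *stringy* and *$\star$-stringy* harmonic maps of [Kh] are the solutions of $(E_H)$ for, respectively,
$$H^\bullet=T(F\cdot,F\cdot,F\cdot)+\tfrac12F\circ(T-T|_{\mathcal H^3}),\qquad H^\star=\tfrac12\big(T(F\cdot,F\cdot,F\cdot)+F\circ T\big).$$
We assume:

**(F)** $T$ has no component in $\Lambda^2\mathcal V\otimes\mathcal H$, $\Lambda^{1,1}\mathcal H\otimes\mathcal V$ or $\Lambda^3\mathcal V$.

The first two conditions are those of [Kh, §6.4.2], and the third is only a normalisation (Remark 1.2.1). When $F=J$ is an almost complex structure, (F) is empty and $N$ is an arbitrary $\mathcal G_1$-manifold with parallel torsion.

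An equation is *variational* if it is locally the Euler–Lagrange equation of a sigma model with a Wess–Zumino term, for some pseudo-Riemannian metric and some closed 3-form. We write $T^{++}(x,y)$ for the $(1,0)$-part of $T(x,y)$, where $x,y$ are of type $(1,0)$.

**Theorem A.** *Assume (F) and let $H=H^\bullet$ or $H^\star$. The following are equivalent:*

1. *$(E_H)$ is variational;*
2. *$dH=0$;*
3. *$C$ is a Lie bracket.*

*For $H^\star$, and also for $H^\bullet$ when $F=J$, they hold if and only if $T^{++}$ satisfies the Jacobi identity.*

It is asserted in [Kh, §5.3.3] that $dH=0$ always holds when $F=J$. Example 1.3.1 shows that this is false. The interpretation of the maximal determined systems is not affected, and we recover it in §2.2.

### 0.2 Variational implies integrable

Let $N=G/K$ be naturally reductive, with $\mathfrak g=\mathfrak k\oplus\mathfrak m$ and canonical torsion $T$. Let $H$ be an invariant 3-form. For $\lambda\in\mathbb C^*$, change the bracket of $\mathfrak g^{\mathbb C}$ on $\mathfrak m\times\mathfrak m$ only, by setting
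$$[x,y]_\lambda=[x,y]_{\mathfrak k}-\lambda C(x,y)-\lambda^{-1}\bar C(x,y).$$
For a map $f$, let $\alpha$ be the Maurer–Cartan form of a local lift to $G$, and put $\alpha_\lambda=\alpha_{\mathfrak k}+\lambda^{-1}\alpha'_{\mathfrak m}+\lambda\alpha''_{\mathfrak m}$.

**Theorem B.** *The equation $(E_H)$ is equivalent to $d\alpha_\lambda+\frac12[\alpha_\lambda\wedge\alpha_\lambda]_\lambda=0$ for all $\lambda$. The brackets $[\ ,\ ]_\lambda$ are all Lie brackets if and only if $C$ is one.*

Hence, under (F), stringy or $\star$-stringy harmonicity has this zero curvature representation exactly when it is variational. No automorphism of $\mathfrak g$ is needed.

### 0.3 The converse theorem

A *grading operator* is a real, parallel, skew endomorphism $P$ such that $P\circ C=iC$ and all eigenvalues of $P$ have modulus $<1$.

**Theorem C.** *For a parallel pair on a simply connected manifold, the following are equivalent.*

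*(i) $C$ is a nilpotent Lie bracket.*

*(ii) There is a grading operator $P$. (Then $H=-d\langle P\cdot,\cdot\rangle$ is exact.)*

*(iii) $(N,h,T,H)$ is locally a product of factors of the following types:*

- *(a) Riemannian manifolds with $T=H=0$;*
- *(b) compact naturally reductive $k'$-symmetric spaces, $(E_H)$ being the maximal determined system;*
- *(c) nearly Kähler manifolds with their canonical connection and $H=T(J\cdot,\cdot,\cdot)$;*
- *(d) 5-manifolds with $C=\eta\wedge\omega$, where $\eta$ is a parallel unit 1-form and $\omega$ is a parallel $(2,0)$-form for a parallel orthogonal complex structure $I$ on $\ker\eta$.*

*The product is global if $N$ is complete. If $N=G/K$ is as in §0.2, with $\mathfrak g=\mathfrak m+[\mathfrak m,\mathfrak m]$ and $K$ connected, these conditions are also equivalent to:*

*(iv) $(E_H)$ is the maximal determined system of a finite order automorphism $\tau$ of $\mathfrak g$, with $\mathfrak g^\tau=\mathfrak k$, which preserves $\mathfrak m$ and the metric.*

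**Corollary D.** *Let $N$ be a compact $\mathcal G_1$-manifold with parallel torsion and $\chi(N)\ne0$. Stringy harmonicity is variational if and only if the universal cover is a product of almost Hermitian manifolds of the following kinds:*

- *Kähler manifolds;*
- *nearly Kähler manifolds;*
- *Hermitian manifolds obtained from a nearly Kähler manifold by reversing $J$ on a parallel plane field;*
- *compact naturally reductive $k'$-symmetric spaces, where $\tau$ has no eigenvalue $-1$, with their canonical almost complex structure.*

### 0.4 Uniqueness of the integrable equations

An *invariant equation of harmonic map type* on $G/K$ has the form $D'_xf_x+D'_yf_y=S(f_x,f_y)$, where $D'$ is any invariant linear connection and $S$ any invariant $TN$-valued 2-form. This includes the sigma models of all invariant metrics and all invariant closed 3-forms.

A *Lax pair* for such an equation is a family
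$$\mathcal A_s=\alpha_{\mathfrak k}+a_s\alpha'_{\mathfrak m}+b_s\alpha''_{\mathfrak m},$$
where $a_s,b_s:\mathfrak m^{\mathbb C}\to\mathfrak g^{\mathbb C}$ are $K$-equivariant linear maps, holomorphic in $s$ on a disc centred at $0$. We require:

- **(L1)** $\mathcal A_s$ is flat for every local solution.
- **(L2)** $a_s-b_s$ is injective for some $s$, so that flatness implies the equation.
- **(L3)** The parameter cannot be removed: there are no automorphisms $\varphi_s$ of $\mathfrak g^{\mathbb C}$, trivial on $\mathfrak k$, with $a_s=\varphi_sa_0$ and $b_s=\varphi_sb_0$ for all $s$.

**Theorem E.** *Let $G$ be compact, connected and simple, and let $K\neq G$ be a closed connected subgroup of maximal rank. An invariant equation of harmonic map type on $G/K$ has a Lax pair if and only if it is the maximal determined system of a finite order automorphism $\tau$ with $\mathfrak g^\tau=\mathfrak k$.*

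So the Lax pair alone forces the space to be $k'$-symmetric and the equation to be a sigma model for the normal metric.

### 0.5 Related subjects and works

Young [Yo] assumes a grading and then determines the Wess–Zumino term. Osten [Os] treats graded models with degenerate kinetic terms. Bykov [By] obtains Lax pairs for integrable invariant complex structures with the Killing metric. Beisert and Lücker [BL] give a quadratic test for Lax pairs of exponential form, which for the normal metric and an exact 3-form corresponds to our relation $P\circ C=iC$. Other integrable cosets appear in [ABL]. We have found no converse or classification like Theorems C and E in the literature.

Two questions remain open here. We do not classify the non-nilpotent Lie brackets $C$, although Theorems A and B cover them. We also do not know how far the rank hypothesis in Theorem E can be weakened.

## Notations and conventions

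Put $V=T_oN$ and extend the metric $\langle\ ,\ \rangle$ bilinearly to $V^{\mathbb C}$. A 3-form $S$ defines a bracket by $\langle S(x,y),z\rangle=S(x,y,z)$, and we write $S_x=S(x,\cdot)$. The Hermitian adjoint of $S_v$ is $-\bar S_{\bar v}$.

For a skew endomorphism $P$ we set
$$(P\circ S)(x,y,z)=S(Px,y,z)+S(x,Py,z)+S(x,y,Pz),$$
and likewise for other tensors. A form has *$P$-weight* $w$ if $P\circ S=iwS$.

With an orthonormal basis $(e_a)$, put
$$\{S,S'\}=\sum_a(e_a\lrcorner S)\wedge(e_a\lrcorner S').$$
This pairing is symmetric and adds weights. If $\mathfrak S$ denotes the cyclic sum over $x,y,z$, then $\frac12\{S,S\}(x,y,z,\cdot)=\mathfrak S\,S(S(x,y),z)$. So $S$ is a Lie bracket if and only if $\{S,S\}=0$.

We use the following standard facts on parallel skew torsion [Ag, CMS]. The curvature $R$ of $\nabla$ is pair symmetric and takes values in the holonomy algebra. For a parallel 3-form $S$ and a parallel skew $P$,
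$$\mathfrak SR=\tfrac12\{T,T\},\qquad dS=\{T,S\},\qquad d\langle P\cdot,\cdot\rangle=-P\circ T.\tag{0.1}$$
In particular,
$$P\circ\{T,T\}=0\quad\text{if $P\in\mathfrak{so}(V^{\mathbb C})$ commutes with the holonomy algebra.}\tag{0.2}$$
Since $T=C+\bar C$ and $H=i(C-\bar C)$, we have
$$dH=i\big(\{C,C\}-\{\bar C,\bar C\}\big).\tag{0.3}$$

We have $4\nabla_zf_{\bar z}=D_xf_x+D_yf_y+iT(f_x,f_y)$ and $S(f_z,f_{\bar z})=\frac i2S(f_x,f_y)$. Hence $(E_H)$ is equivalent to either of the conjugate equations
$$\nabla_zf_{\bar z}=C(f_z,f_{\bar z}),\qquad\nabla_{\bar z}f_z=-\bar C(f_z,f_{\bar z}).\tag{0.4}$$

Homogeneous spaces are almost effective. Their canonical connection has $T=-[\ ,\ ]_{\mathfrak m}$ and $R=-[\ ,\ ]_{\mathfrak k}$. Two equations *coincide* if they agree when solved for $f_{z\bar z}$ in coordinates.

We also use **Jacobson's theorem** [Ja]: a finite-dimensional complex Lie algebra with an invertible derivation is nilpotent.

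## 1. The variational interpretation of stringy harmonicity

### 1.1 Changing the metric does not help

**Lemma 1.1.1.** *On a Riemannian manifold, $(E_H)$ is variational if and only if $dH=0$.*

**Proof.** If $dH=0$, use the sigma model $(h,H)$.

Conversely, suppose $(E_H)$ is the equation of $(h',H')$ with $dH'=0$, and write $h'=h(L\cdot,\cdot)$. Comparing the symmetric and skew quadratic terms gives $Dh'=0$ and $H'=H(\cdot,\cdot,L\cdot)$.

The eigenbundles of $L$ are therefore $D$-parallel, with constant eigenvalues $c_j\neq0$, and they define a local product. Since $H'$ is skew, $H=\sum H_j$ with $H_j$ a 3-form on the $j$-th eigenbundle, and $H'=\sum c_jH_j$. Every component of $dH_j$ has at least three arguments in the $j$-th eigenbundle. So the forms $dH_j$ lie in independent subspaces, and $dH'=0$ forces each of them to vanish. ∎

### 1.2 Proof of Theorem A

Let $V^+,V^-,V^0$ be the eigenspaces of $F$ for $i,-i,0$. By (F), $T$ is the sum of its components $T_3,T_2,T_1$ of types $(+++)$, $(++0)$, $(++-)$ and of their conjugates $T_{-3},T_{-2},T_{-1}$. The index is the $F$-weight. Evaluating $H^\star$ and $H^\bullet$ on each type gives
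$$C^\star=T_1+T_2+T_3,\qquad C^\bullet=T_1+T_2+T_{-3}.$$

By (0.2), $\{T,T\}$ has $F$-weight $0$. Its components of weights $4,3,2$ give
$$\{T_2,T_2\}+2\{T_3,T_1\}=0,\qquad\{T_2,T_1\}=0,\qquad\{T_1,T_1\}+2\{T_3,T_{-1}\}=0.\tag{1.1}$$
There are no 4-forms of weight $w$ with $|w|>4$. Therefore
$$\{C^\star,C^\star\}=\{T_1,T_1\},$$
$$\{C^\bullet,C^\bullet\}=\{T_2,T_2\}+\{T_1,T_1\}-\{T_{-1},T_{-1}\}+2\{T_2,T_{-3}\}.$$

By (0.3), $dH=0$ means that $\{C,C\}$ is real. Conjugation reverses weights.

- The first expression has pure weight $2$, so it is real only if it is zero.
- The terms of the second have weights $4,2,-2,-1$. If it is real, the terms of weights $4$ and $-1$ vanish, and $\{T_1,T_1\}=-\{T_1,T_1\}$. So it too is zero.

Together with Lemma 1.1.1, this proves the three equivalences.

The form $\{T_1,T_1\}$ has type $(+++-)$ and is twice the Jacobiator of $T^{++}$. When $F=J$ we have $T_2=0$, and the last assertion follows. ∎

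**Remark 1.2.1.** Suppose $T$ also has a component $Z\in\Lambda^3\mathcal V$. The $(++00)$-part of $\{T,T\}$ is $2\{T_2,Z\}$, and it vanishes by (0.2). Hence $Z_v\circ(T-Z)=0$ for all $v$, so $T-Z$ is parallel for $D+\frac12(T-Z)$. This connection preserves $F$, satisfies (F), and gives the same $H^\bullet$ and $H^\star$.

### 1.3 A counterexample

**Example 1.3.1.** Let $N=S^3\times\mathbb T^3$, with a left-invariant orthonormal coframe such that
$$de^1=e^{23},\quad de^2=e^{31},\quad de^3=e^{12},\quad de^4=de^5=de^6=0.$$
The connection making this coframe parallel has parallel torsion $T=e^{123}$. Define an orthogonal almost complex structure by
$$Je_1=e_4,\qquad Je_2=\tfrac1{\sqrt2}(e_3+e_5),\qquad Je_3=\tfrac1{\sqrt2}(e_6-e_2).$$
It is parallel, so $N$ is a $\mathcal G_1$-manifold with parallel characteristic torsion. However,
$$H^\bullet=-\tfrac12\,e^4\wedge(e^3+e^5)\wedge(e^6-e^2),\qquad dH^\bullet=\tfrac12\,e^4\wedge(e^{126}+e^{315})\neq0.$$
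By Theorem A, neither stringy nor $\star$-stringy harmonicity is variational here.

The dimension is minimal. In dimension at most $4$ we have $T_3=0$, and then (1.1) gives $\{T_1,T_1\}=0$.

### 1.4 Bibliographical remarks

The obstruction $\{T_3,T_{-1}\}$ is the mixed term discarded in the proof given in [Kh, §5.3.3]. It vanishes in the nearly Kähler case and in the Hermitian case. In the Hermitian case the Jacobi identity for $T^{++}$ was already known; see [Ni] and its references.

## 2. The zero curvature representation

### 2.1 Proof of Theorem B

**Lemma 2.1.1.** *Let $\mathfrak k\subset\mathfrak{so}(V)$ be a subalgebra, and let $R^0\in S^2\mathfrak k$ and $S\in\Lambda^3V^{\mathbb C}$ be $\mathfrak k$-invariant. Extend the bracket of $\mathfrak k$ to $(\mathfrak k\oplus V)^{\mathbb C}$ by*
$$[\xi,x]=\xi x,\qquad [x,y]=-R^0(x,y)-S(x,y).$$
*This is a Lie bracket if and only if $\mathfrak SR^0=\frac12\{S,S\}$.*

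**Proof.** The Jacobi identities involving an element of $\mathfrak k$ hold by invariance. For $x,y,z\in V$, the $V$-component of the Jacobi identity is the stated condition. The $\mathfrak k$-component is $\mathfrak S R^0(S(x,y),z)=0$. This always holds, because pair symmetry gives
$$\mathfrak S\langle R^0(S(x,y),z)u,v\rangle=-(R^0(u,v)\circ S)(x,y,z)=0.\qquad∎$$

Put $T_\lambda=\lambda C+\lambda^{-1}\bar C$. Then
$$\{T_\lambda,T_\lambda\}-\{T,T\}=(\lambda^2-1)\{C,C\}+(\lambda^{-2}-1)\{\bar C,\bar C\}.\tag{2.1}$$
By the lemma and (0.1), all the $[\ ,\ ]_\lambda$ are Lie brackets if and only if $\{C,C\}=0$.

Write $\alpha_{\mathfrak m}=X\,dz+\bar X\,d\bar z$. The $\mathfrak k$-component of the curvature of $\alpha_\lambda$ equals that of $\alpha$, so it vanishes. The $\mathfrak m$-component is
$$\Big(\lambda\big(\nabla_z\bar X-C(X,\bar X)\big)-\lambda^{-1}\big(\nabla_{\bar z}X+\bar C(X,\bar X)\big)\Big)dz\wedge d\bar z .$$
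It vanishes for all $\lambda$ exactly when (0.4) holds. ∎

### 2.2 Grading operators and the maximal determined system

**Lemma 2.2.1.** *If a parallel pair has a grading operator $P$, then $C$ is a nilpotent Lie bracket and $H=-d\langle P\cdot,\cdot\rangle$.*

**Proof.** The forms $\{C,C\}$, $\{C,\bar C\}$, $\{\bar C,\bar C\}$ have $P$-weights $2,0,-2$. So (0.2) gives $\{C,C\}=0$.

Let $V_p=\ker(P-ip)$. Then $V_p$ pairs only with $V_{-p}$, and
$$C(V_p,V_q)\subset V_{p+q-1},\qquad\bar C(V_p,V_q)\subset V_{p+q+1}.\tag{2.2}$$
Thus $C$ is graded by the positive numbers $1-p$, and so it is nilpotent. Finally $P\circ T=H$, and (0.1) applies. ∎

Now let $\tau$ be an automorphism of $\mathfrak g$ of order $k'$, with $\mathfrak k=\mathfrak g^\tau$ and $\mathfrak m=\operatorname{im}(\mathrm{Id}-\tau)$. No metric is needed at first. Put
$$V_p=\mathfrak g_{-j},\qquad p=1-2j/k',\qquad 1\le j\le k'-1,$$
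and let $P_\tau=ip$ on $V_p$. There is a unique decomposition $T=C_\tau+\bar C_\tau$ satisfying (2.2).

Let $\Phi_\lambda$ be the identity on $\mathfrak k$ and multiplication by $\lambda^p$ on $V_p$. By (2.2), it is an isomorphism from the bracket $[\ ,\ ]_\lambda$ built with $C_\tau$ to the bracket of $\mathfrak g^{\mathbb C}$. For $\lambda=\mu^{k'/2}$,
$$\Phi_\lambda\alpha_\lambda=\alpha_{\mathfrak k}+\sum_{j=1}^{k'-1}\big(\mu^{-j}\alpha'_{-j}+\mu^j\alpha''_j\big).\tag{2.3}$$
Hence the maximal determined system is (0.4) with $C=C_\tau$.

Suppose the metric is naturally reductive and $\tau$-invariant. Then $P_\tau$ is skew and $C_\tau$ is the part of the 3-form $T$ of $P_\tau$-weight $1$. So $P_\tau$ is a grading operator, and Lemma 2.2.1 recovers the theorem of [Yo] and [Kh].

**Lemma 2.2.2.** *If a naturally reductive pair $(T,H)$ on $G/K$ has a $K$-invariant grading operator $P$, then statement (iv) of Theorem C holds.*

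**Proof.** We may replace each eigenvalue $ip$ by a nearby $i\tilde p$, keeping the eigenspaces, provided that $\widetilde{(-p)}=-\tilde p$ and that $\tilde p_1+\tilde p_2+\tilde p_3=1$ whenever $C(V_{p_1},V_{p_2},V_{p_3})\ne0$. These linear equations have integer coefficients, so their rational solutions are dense among the real ones. We may therefore assume that all the $p$ are rational.

Let $\tau=\mathrm{Id}$ on $\mathfrak k$ and $\tau=-\exp(\pi P)$ on $\mathfrak m$. This map is isometric on $\mathfrak m$ and commutes with $\mathfrak k$, so it preserves $R\in S^2\mathfrak k$. It multiplies $C$ by $(-1)^3e^{i\pi}=1$. Hence it is an automorphism, of finite order.

On $V_p$ it acts by $e^{i\pi(p-1)}$, which differs from $1$ because $|p|<1$. So $\mathfrak g^\tau=\mathfrak k$, $P_\tau=P$ and $C_\tau=C$. ∎

### 2.3 Natural reductivity is necessary

**Proposition 2.3.1.** *Suppose that, near the origin of a $k'$-symmetric space, the maximal determined system is a sigma model for some Riemannian metric $h$, not assumed invariant. Then the space is naturally reductive with respect to $\mathfrak m+[\mathfrak m,\mathfrak m]$.*

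**Proof.** The system is $(E_H)$ for the connection $D=\nabla-\frac12T$ and the vector-valued form $H=i(C_\tau-\bar C_\tau)$. Hence $Dh=0$ and each $H_x$ is $h$-skew.

The local symmetry with differential $\tau|_{\mathfrak m}$ has finite order and preserves $D$ and $H$. After averaging, we may assume that $h_o$ is $\tau$-invariant. Then $P_\tau$ is skew, and so $T=-P_\tau\circ H$ is a 3-form for $h_o$.

The curvature of $D$ is
$$R(x,y)+\tfrac14[T_x,T_y]-\tfrac12T_{T(x,y)},$$
and it is skew. So $R(x,y)$ is skew, that is, $h_o$ is invariant under $[\mathfrak m,\mathfrak m]_{\mathfrak k}$. ∎

### 2.4 Bibliographical remarks

Letting the Lie bracket depend on the spectral parameter is an idea of Golubchik and Sokolov [GS], for equations of principal chiral type. Lemma 2.1.1 is Nomizu's classical construction. The new point is that, for stringy harmonic maps, the compatibility of the brackets is equivalent to the existence of an action.

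## 3. The nilpotent case

In §§3.1–3.3, $N$ is simply connected and $C$ is a nilpotent Lie bracket. Let $K\subset SO(V)$ be the closure of the holonomy group. It is compact and connected, and the $K$-invariant tensors are the parallel ones.

Suppose $C$ splits along a $K$-invariant orthogonal decomposition of $V$. Then $D$ preserves the summands, and de Rham's theorem splits $(N,h,T,H)$ locally, and globally if $N$ is complete. In §§3.1–3.2 we treat one summand, replacing $K$ by its image. So we assume that $V$ is *indecomposable* in this sense and that $C\ne0$.

### 3.1 Construction of the grading operator

Let $R^0\in S^2\mathfrak k$ be the $K$-average of $R_o$. It still satisfies $\mathfrak SR^0=\frac12\{T,T\}$. By Lemma 2.1.1 and (2.1), the pair $(R^0,T_\lambda)$ defines a real Lie algebra $\mathfrak g_\lambda=\mathfrak k\oplus V$ for each $|\lambda|=1$.

**Proposition 3.1.1.** *The algebra $\mathfrak g_1$ is compact semisimple. There is a constant $q<0$ such that*
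$$\langle Px,y\rangle=\frac iq\big(\operatorname{tr}(\bar C_yC_x)-\operatorname{tr}(C_y\bar C_x)\big)\tag{3.1}$$
*defines a grading operator.*

**Proof.** *Step 1: the Killing form.* Each $C_x$ sends every term of the lower central series of $C$ into the next. Each $\xi\in\mathfrak k$ preserves these terms. Hence
$$\operatorname{tr}(C_xC_y)=\operatorname{tr}(\xi C_x)=0.\tag{3.2}$$

Let $\kappa$ be the Killing form of $\mathfrak g_\lambda$. It is negative definite on $\mathfrak k$, and $\kappa(\xi,x)=-\operatorname{tr}(\xi T_{\lambda,x})=0$. On $V$,
$$\kappa(x,y)=\operatorname{tr}(T_{\lambda,x}T_{\lambda,y})+\operatorname{tr}_{\mathfrak k}\big(\xi\mapsto R^0(x,\xi y)\big)+\operatorname{tr}_V\big(z\mapsto R^0(y,z)x\big).\tag{3.3}$$
By (3.2), $\kappa$ does not depend on $\lambda$.

Write $\kappa|_V=\langle Q\cdot,\cdot\rangle$. The invariance of $\kappa$ makes $T_\lambda(\cdot,\cdot,Q\cdot)$ a 3-form for every $\lambda$. So $C$ splits along the eigenspaces of $Q$, which are $K$-invariant. By indecomposability, $Q=q\,\mathrm{Id}$.

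Choose a basis $(\xi_r)$ of $\mathfrak k$ which is orthonormal for $-\kappa$. The identity $\kappa(\xi,[x,y])=q\langle\xi x,y\rangle$ gives
$$R^0(x,y)=q\sum_r\langle\xi_rx,y\rangle\,\xi_r.\tag{3.4}$$
Substitute this in (3.3) and evaluate on $(v,\bar v)$, for $v\in V^{\mathbb C}$. In Hilbert–Schmidt norms, we get
$$-q\Big(|v|^2-2\sum_r|\xi_rv|^2\Big)=\|C_v\|^2+\|\bar C_v\|^2.\tag{3.5}$$
Since $C\ne0$, we have $q\neq0$. Thus $\mathfrak g_\lambda$ is semisimple.

*Step 2: the operator $P$.* Put $\lambda=e^{is}$ and $H_\lambda=\partial_sT_\lambda=i(\lambda C-\lambda^{-1}\bar C)$. The derivative $c$ of the bracket with respect to $s$ is a 2-cocycle of $\mathfrak g_\lambda$ with adjoint values. It equals $-H_\lambda$ on $V\times V$, and vanishes when one argument is in $\mathfrak k$.

Let $(\varepsilon_j),(\varepsilon^j)$ be $\kappa$-dual bases and set $\varphi(x)=\sum_j[\varepsilon^j,c(\varepsilon_j,x)]$. Whitehead's homotopy formula states that
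$$c(y,z)=[\varphi y,z]+[y,\varphi z]-\varphi[y,z].\tag{3.6}$$
It is obtained by applying $\operatorname{ad}\varepsilon^j$ to the cocycle identity for $(\varepsilon_j,y,z)$ and summing over $j$, since the Casimir operator is the identity.

Here $\varphi(\mathfrak k)=0$, and for $x\in V$,
$$\varphi(x)=\frac1q\sum_a\Big(R^0\big(e_a,H_\lambda(e_a,x)\big)+T_\lambda\big(e_a,H_\lambda(e_a,x)\big)\Big).$$
By (3.4), the $\mathfrak k$-component is $\sum_r\operatorname{tr}(\xi_rH_{\lambda,x})\xi_r$, which vanishes by (3.2). Next,
$$\langle\varphi x,y\rangle=q^{-1}\operatorname{tr}(T_{\lambda,y}H_{\lambda,x}),$$
and by (3.2) this is the expression (3.1).

So $\varphi|_V=P$ is real, skew, $K$-invariant and independent of $\lambda$. The $V$-component of (3.6) reads $P\circ T_\lambda=H_\lambda$ for all $\lambda$. Hence $P\circ C=iC$.

*Step 3: the sign of $q$.* If $Pv=ipv$, then (3.1) gives
$$-qp\,|v|^2=\|C_v\|^2-\|\bar C_v\|^2.\tag{3.7}$$
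Take a unitary eigenbasis $(v_j)$ of $P$. The nonzero components $C_{jkl}$ have $p_j+p_k+p_l=1$, and those of $\bar C$ have $p_j+p_k+p_l=-1$. Therefore
$$2\sum_{j,k,l}|C_{jkl}|^2=3\sum_jp_j\big(\|C_{v_j}\|^2-\|\bar C_{v_j}\|^2\big)=-3q\sum_jp_j^2 .$$
So $q<0$, and $\kappa$ is negative definite.

*Step 4: the spectrum.* Equations (3.5) and (3.7) give $|p|\le1$. Suppose $Pv=iv$ with $v\neq0$. The equality case forces $\mathfrak k v=0$ and $\bar C_v=0$. Then $R^0(v,\cdot)=0$ by (3.4), and $C_{\bar v}=0$ by conjugation. Hence $[v,\bar v]=0$ in $\mathfrak g_1^{\mathbb C}$.

On $V^{\mathbb C}$ we have $\operatorname{ad}v=-C_v$ and $\operatorname{ad}\bar v=-\bar C_{\bar v}=C_v^*$. So $C_v$ is normal. It is also nilpotent, hence zero, which contradicts (3.7). The eigenvalue $-i$ is excluded by conjugation. ∎

### 3.2 The non-homogeneous factors

Let $\mathcal K=\{\Psi\in S^2\mathfrak k:\mathfrak S\Psi=0\}$. The curvature at any point, transported to $o$, lies in $R^0+\mathcal K$.

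**Proposition 3.2.1.** *If $\mathcal K=0$, the factor is of type (b). If $\mathcal K\neq0$, it is of type (c) or (d).*

**Proof.** Suppose $\mathcal K=0$. Then $R=R^0$ is parallel. The proof of Lemma 2.2.2 gives a finite order automorphism of the compact semisimple algebra $\mathfrak g_1$ with fixed algebra $\mathfrak k$. Two connections with parallel torsion and curvature that agree at a point are locally isomorphic [KN, Ch. VI, Thm. 7.4]. So the factor is of type (b).

Suppose now $\mathcal K\ne0$.

*Step 1: an irreducible summand.* The values of the elements of $\mathcal K$ span a nonzero ideal $\mathfrak b$ of $\mathfrak k$. Choose a nontrivial irreducible $\mathfrak b$-summand $W\subset V$ and put $U=W^\perp$.

For $\Psi\in\mathcal K$, pair symmetry gives $\Psi(W,U)=0$. The Bianchi identity then gives $\Psi(W,W)U=0$ and $\Psi(U,U)W=0$. Hence $\mathfrak b$ has an ideal $\mathfrak b_W$ which acts irreducibly on $W$ and trivially on $U$. In particular $W$ is an isotypic component of $\mathfrak b$, so the connected group $K$ preserves it. The operator $P$ also preserves it.

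*Step 2: the shape of $C$.* Since $\mathfrak b_W$ fixes $C$ and fixes no nonzero vector of $W$,
$$C=C_W+\sum_j\omega_j\wedge u_j+C_U .$$
Here the $u_j$ are complex 1-forms on $U$, and the $\omega_j$ are $\mathfrak b_W$-invariant 2-forms on $W$.

The commutant of $\mathfrak b_W$ in $\operatorname{End}W$ is $\mathbb R$, $\mathbb C$ or $\mathbb H$, and the real invariant 2-forms are its imaginary elements. So either $P|_W=0$, or $P|_W=pI$ with $0<p<1$ and $I$ a complex structure in the commutant.

The invariant 2-forms have $P$-weights among $0$ and $\pm2p$. A nonzero weight occurs only when the commutant is $\mathbb H$ and $P|_W\neq0$. The 1-forms have weights in $(-1,1)$, while $C$ has weight $1$. Hence only a 2-form of weight $2p>0$ can occur, and
$$C=C_W+\omega\wedge u+C_U .$$
If the middle term is nonzero, $\omega$ is a nondegenerate $(2,0)$-form for $I$, and $u$ has weight $1-2p$.

A 3-form on $W$ has weights among $\pm p,\pm3p$. So $C_W\neq0$ forces $p=\frac13$, and $C_W$ is then of type $(3,0)$.

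If the middle term is zero, indecomposability gives $U=0$. Then $C$ has type $(3,0)$ for the parallel complex structure $I$, which is type (c). From now on assume that the middle term is nonzero.

*Step 3: $U$ is spanned by $\operatorname{Re}u$ and $\operatorname{Im}u$.* The $\Lambda^2W\otimes\Lambda^2U$ component of $\{C,C\}=0$ gives $u\lrcorner C_U=0$. The same component of $\{C,\bar C\}=\mathfrak SR^0$ is
$$\omega\wedge(u\lrcorner\bar C_U)+\bar\omega\wedge(\bar u\lrcorner C_U)-\sum_a(e_a\lrcorner\omega)\wedge(e_a\lrcorner\bar\omega)\wedge u\wedge\bar u=R^0|_{\Lambda^2W\otimes\Lambda^2U}.\tag{3.8}$$
The right side has type $(1,1)$ on $W$, because $\mathfrak k$ commutes with $I$. So the $(0,2)$-part gives $\bar u\lrcorner C_U=0$.

The group $K$ preserves $\omega\wedge u$, and hence the line $\mathbb Cu$. Thus $C$ splits along the $K$-invariant subspace $W\oplus\operatorname{span}(\operatorname{Re}u,\operatorname{Im}u)$ and its complement. By indecomposability, this subspace is $V$ and $C_U=0$.

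*Step 4: the two cases.* Suppose $\langle u,u\rangle=0$. Then $U$ is a plane, with a parallel complex structure $J_U$ for which $u$ has type $(1,0)$. So $C$ has type $(3,0)$ for $I\oplus J_U$, and the factor is of type (c).

Suppose $\langle u,u\rangle\ne0$. Then $u$ has weight $0$, so $p=\frac12$ and $C_W=0$. The $\Lambda^4W$ component of $\{C,C\}$ is $\langle u,u\rangle\,\omega\wedge\omega$, so $\dim W=4$.

Since $K$ is connected and preserves the non-isotropic line $\mathbb Cu$, it fixes $u$. So it acts trivially on $U$, and the right side of (3.8) vanishes. The 2-form $\sum_a(e_a\lrcorner\omega)\wedge(e_a\lrcorner\bar\omega)$ is nonzero, so $u\wedge\bar u=0$. Thus $\dim U=1$, and the factor is of type (d). ∎

### 3.3 Proof of Theorem C

Assume (i), and split $V$ into indecomposable summands. The summands with $C=0$ are of type (a), and we take $P=0$ on them. On the others, Propositions 3.1.1 and 3.2.1 apply. This proves (ii) and (iii).

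Lemma 2.2.1 gives (ii)⇒(i). It also gives (iii)⇒(i), because the four types have the grading operators $0$, $P_\tau$, $J/3$ and $\frac12I\oplus0$.

In the homogeneous case the holonomy algebra is $\mathfrak k$. So (ii)⇔(iv) follows from §2.2. ∎

**Remark 3.3.1.** Nilpotency cannot be dropped. Let $N=L\times L$ with $L$ compact simple, with the same bi-invariant metric on both factors and the flat left-invariant connection. Let $J(x,y)=(-y,x)$. Then $H^\bullet$ is the difference of the Cartan 3-forms of the two factors. It is closed but not exact. So Theorems A and B apply, while the conditions of Theorem C fail.

### 3.4 Proof of Corollary D

Each listed factor satisfies the criterion of Theorem A. For the first three kinds, $T_1=0$ or $T_3=0$, and (1.1) applies. For the last kind, $C^\star=C_\tau$ and Lemma 2.2.1 applies.

Conversely, suppose $C=C^\bullet=T_1+T_{-3}$ is a Lie bracket. If the Pfaffian vanished on the holonomy algebra, the Euler form of $\nabla$ would vanish. So this algebra contains an invertible element. That element is a derivation of $C$, and Jacobson's theorem shows that $C$ is nilpotent.

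Apply Theorem C to the universal cover. The holonomy algebra is the direct sum of those of the factors, and it fixes no nonzero vector. Since $J$ commutes with it, $J$ preserves each factor. Factors of type (a) are Kähler, and type (d) cannot occur.

Consider an indecomposable factor with $C\ne0$. The $J$-weights of $C$ are $1$ and $-3$, so the bilinear form (3.1) has $J$-weights in $\{0,\pm4\}$. A bilinear form cannot have weight $\pm4$. Hence $P$ commutes with $J$, and both $T_1$ and $T_{-3}$ have $P$-weight $1$.

Suppose $\mathcal K=0$, and put $P'=\frac12(J+P)$. Then $T_1$ and $T_3$ both have $P'$-weight $1$, and the eigenvalues of $-iP'$ on $V^+$ lie in $(0,1)$. So $P'$ is a grading operator for $C^\star$. Lemma 2.2.2 gives an automorphism with $V^+=\bigoplus_{p>0}V_p$ and no eigenvalue $-1$. Thus $J$ is its canonical almost complex structure.

Suppose $\mathcal K\neq0$, and use the notation of §3.2. Since $J$ commutes with $\mathfrak b_W$ and $P$, we have $J=\pm I$ on $W$. If $U\ne0$, we also have $J=\pm J_U$ on $U$. If $U=0$ or the signs agree, $J$ is nearly Kähler.

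Otherwise, recall that $C$ has only the $J$-types $(2,1)$ and $(0,3)$. This forces $J=I\oplus(-J_U)$ and $C_W=0$. Then $T_3=0$, so $J$ is integrable. ∎

### 3.5 Bibliographical remarks

The use of the space $\mathcal K$ and of summands such as $W$ comes from Cleyton–Swann [CS] and Cleyton–Moroianu–Semmelmann [CMS]. Nagy [Na] reduced complete strict nearly Kähler manifolds to homogeneous, twistor and six-dimensional factors. Theorem C is an analogue for brackets of any nilpotency step. Up to scale, the factors of type (d) are the Sasakian 5-manifolds with characteristic holonomy in $SU(2)$ studied in [FI].

Corollary D should be compared with the affine almost complex structures on full flag manifolds [SN]. In the integrable case with parallel curvature, it should be compared with the classification in [BP].

## 4. Uniqueness of the integrable equations

### 4.1 The flatness conditions

We now prove Theorem E. Give $\mathfrak m=\mathfrak k^\perp$ the normal metric.

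A maximal determined system has the Lax pair (2.3). There $a=\lambda^{p-1}$ and $b=\lambda^{p+1}$ on $V_p$, so $b^{-1}a=\lambda^{-2}$, and (L2) and (L3) hold.

For the converse, write the given equation as $\nabla_zf_{\bar z}=\Gamma(f_z,f_{\bar z})$, where $\Gamma$ is a $K$-equivariant bilinear map on $\mathfrak m^{\mathbb C}$. By the Cauchy–Kovalevskaya theorem, every 1-jet extends to a local solution. A sesquilinear expression that vanishes on all pairs $(X,\bar X)$ vanishes identically. So the curvature computation of §2.1 turns (L1) into
$$[aX,bY]=[X,Y]_{\mathfrak k}+a[X,Y]_{\mathfrak m}+(a-b)\Gamma(X,Y),\qquad X,Y\in\mathfrak m^{\mathbb C}.\tag{4.1}$$

Fix a maximal torus of $K$. Let $\Delta$ be the set of roots occurring in $\mathfrak m^{\mathbb C}$, with root vectors $E_\beta$. Root spaces are one-dimensional, so $aE_\beta=a_\beta E_\beta$ and $bE_\beta=b_\beta E_\beta$.

Taking $(X,Y)=(E_\beta,E_{-\beta})$ in (4.1) gives $a_\beta b_{-\beta}=1$. Put
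$$t_\beta=a_\beta/b_\beta=a_\beta a_{-\beta}=t_{-\beta},\qquad\sigma_\beta=t_\beta^{-1}-1 .$$
These are holomorphic functions of $s$. By (L2), no $\sigma_\beta$ vanishes identically.

Call $\beta,\gamma,\delta\in\Delta$ a *triple* if $\beta+\gamma+\delta=0$. The trilinear forms $T$ and $\langle\Gamma(\cdot,\cdot),\cdot\rangle$ are supported on triples, and $T$ is nonzero on each triple. So for a triple we can write $\Gamma(E_\beta,E_\gamma)=c_{\beta\gamma}T(E_\beta,E_\gamma)$, with a constant $c_{\beta\gamma}$.

Equation (4.1) gives $a_\beta b_\gamma=(1-c_{\beta\gamma})a_{-\delta}+c_{\beta\gamma}b_{-\delta}$. Multiplying by $a_\delta$, we obtain
$$a_\beta a_\gamma a_\delta=t_\gamma t_\delta\,(1+c_{\beta\gamma}\sigma_\delta).\tag{4.2}$$
Exchanging $\gamma$ and $\delta$ gives
$$c_{\beta\gamma}\sigma_\delta=c_{\beta\delta}\sigma_\gamma.\tag{4.3}$$
Multiplying (4.2) by the same identity for the opposite triple gives
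$$(1+\sigma_\gamma)(1+\sigma_\delta)=(1+\sigma_\beta)(1+c_{\beta\gamma}\sigma_\delta)(1+c_{-\beta,-\gamma}\sigma_\delta).\tag{4.4}$$

### 4.2 The spectral parameter is common to all roots

**Lemma 4.2.1.** *If one of the functions $t_\beta,t_\gamma,t_\delta$ of a triple is non-constant, then the three are equal.*

**Proof.** Suppose $\sigma_\gamma$ and $\sigma_\delta$ are linearly independent over $\mathbb C$. Then (4.3), for the triple and its opposite, gives $c_{\beta\gamma}=c_{-\beta,-\gamma}=0$. So (4.4) gives $t_\beta=t_\gamma t_\delta$. The same implication holds for every ordering of the triple.

Suppose the three $\sigma$'s are not all proportional. Then one of them, say $\sigma_\gamma$, is proportional to neither of the others. Hence $t_\beta=t_\gamma t_\delta$ and $t_\delta=t_\gamma t_\beta$. It follows that $t_\gamma=-1$, and that $t_\beta=-t_\delta$ is non-constant.

But then $\sigma_\beta=-t_\delta^{-1}-1$ and $\sigma_\delta=t_\delta^{-1}-1$ are independent. So $t_\gamma=t_\beta t_\delta=-t_\delta^2$ is non-constant, a contradiction.

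Thus $\sigma_\beta=l_\beta\sigma$, $\sigma_\gamma=l_\gamma\sigma$ and $\sigma_\delta=l_\delta\sigma$, with nonzero constants and $\sigma$ non-constant. Now (4.4) is a polynomial identity in $\sigma$. Evaluating it at $-1/l_\beta$ shows that $l_\beta\in\{l_\gamma,l_\delta\}$. This holds for every ordering, so the three constants are equal. ∎

**Lemma 4.2.2.** *All the $t_\beta$ are equal to one non-constant function $t$.*

**Proof.** Suppose first that all the $t_\beta$ are constant, and let $\varphi_s=a_sa_0^{-1}=b_sb_0^{-1}$ on $\mathfrak m^{\mathbb C}$. This map is orthogonal and commutes with $\mathfrak k$. By (4.2), it preserves $T$. Extended by the identity on $\mathfrak k$, it is an automorphism of $\mathfrak g^{\mathbb C}$, contrary to (L3).

So some $t_\beta=t$ is non-constant. Let $\mathfrak m_1$ be the sum of the root spaces with $t_\gamma=t$, and let $\mathfrak m_2$ be the sum of the others in $\mathfrak m^{\mathbb C}$. These subspaces are $\mathfrak k$-invariant and mutually orthogonal, so $[\mathfrak m_1,\mathfrak m_2]_{\mathfrak k}=0$. Lemma 4.2.1 gives $[\mathfrak m_1,\mathfrak m_2]_{\mathfrak m}=0$.

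Hence $\mathfrak m_1$ generates a nonzero ideal of $\mathfrak g^{\mathbb C}$ which commutes with $\mathfrak m_2$. Since $\mathfrak g^{\mathbb C}$ is simple, $\mathfrak m_2=0$. ∎

### 4.3 End of the proof of Theorem E

By (4.2), the constant $c=c_{\beta\gamma}$ now depends only on the unordered triple. Let $c'$ be the constant of the opposite triple. Equation (4.4) becomes
$$1+\sigma=(1+c\sigma)(1+c'\sigma),\qquad\sigma=t^{-1}-1,$$
so $\{c,c'\}=\{0,1\}$.

Thus $\Gamma$ is a 3-form and $\Gamma+\bar\Gamma=T$. The equation is therefore $(E_H)$ for the normal metric, with $H=i(\Gamma-\bar\Gamma)$ and $C=\Gamma$. Moreover, (4.2) shows that $a_\beta a_\gamma a_\delta$ equals $t$ if $c=1$, and $t^2$ if $c=0$.

Choose a point of the disc where $\dot t\ne0$, and at this point put
$$p_\beta=1-2\,\frac{\dot a_\beta/a_\beta}{\dot t/t},\qquad PE_\beta=ip_\beta E_\beta .$$
Then $P$ commutes with $\mathfrak k$, and it is skew because $p_{-\beta}=-p_\beta$. The sum of the $p$'s over a triple is $1$ if $c=1$ and $-1$ if $c=0$. So $C$ and $\bar C$ have $P$-weights $1$ and $-1$, and (0.2) gives $\{C,C\}=0$.

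A regular element of the Lie algebra of the torus is an invertible derivation of $C$. By Jacobson's theorem, $C$ is nilpotent. Finally, $\mathfrak m+[\mathfrak m,\mathfrak m]$ is a nonzero ideal, hence equal to $\mathfrak g$, and $G/K$ is simply connected. The implication (i)⇒(iv) of Theorem C now gives the required automorphism. ∎

### 4.4 Bibliographical remarks

The relation $a_\beta b_{-\beta}=1$, and the relation from which we derived (4.2), have the form of Young's flatness conditions [Yo, §3.1]. He starts from a grading and exhibits a solution. Here they are solved with no grading, metric or action given in advance.
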